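\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ko}{\mathrm{Ko}}
\newcommand{\Ti}{\mathrm{Ti}}
\newcommand{\Kan}{\mathrm{Kan}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\istr}{\mathfrak{istr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cD}{\mathcal{D}}
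\newcommand{\mD}{\mathbb{D}}
\newcommand{\mK}{\mathbb{K}}

\begin{document}

\title[Comparing TKK algebras]{A short proof of the comparison theorem for TKK algebras of unital Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbier and Coulembier proved that the structure algebras and TKK algebras of a unital Jordan superalgebra come in just two versions, and that the larger TKK algebra is the algebra of superderivations of the smaller one. We deduce all of this from one reconstruction principle, which rests on two applications of the Jacobi identity. The principle applies to each construction and also to the algebra of superderivations, so the brackets of different constructions never have to be compared.
\end{abstract}

\maketitle

\section{Introduction}

Tits, Kantor and Koecher each found a way to build a $3$-graded Lie algebra out of a Jordan algebra, see \cite{Tits, Kantor, Koecher}. Their constructions carry over to a Jordan superalgebra $V$. They leave some freedom in the component of degree zero, the {\em structure algebra}, and this results in the following five {\em TKK algebras}.
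\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Tits & Koecher & Kantor\\
\hline\hline
$\Ti(V,\Inn(V),\fsl_2)$ & $\Ko(V)$ & $\Kan(V)$\\
\hline
$\Ti(V,\Der(V),\fsl_2)$ & $\widetilde{\Ko}(V)$ & \\
\hline
\end{tabular}
\end{center}
Barbier and Coulembier determined how these are related. Their main result is spread over \cite[Propositions~3.7, 4.3, 4.5, 5.5 and Lemmata~3.16, 3.17, 5.1]{BC}. In the notation recalled in Section~\ref{SecPrel}, it reads as follows.

\begin{theorem}[Barbier--Coulembier]\label{Main}
Let $V$ be a unital Jordan superalgebra, of any dimension, over a field of characteristic other than $2$ and $3$.
\begin{enumerate}
\item $\Ti(V,\Inn(V),\fsl_2)\cong\Ko(V)\cong\Kan(V)$ and $\Ti(V,\Der(V),\fsl_2)\cong\widetilde{\Ko}(V)$.
\item $\Inn(V,V)\cong\widetilde{\istr}(V)=\istr(V)$ and $\str_w(V)\cong\Der(V,V)\cong\str(V)=\widetilde{\str}(V)$.
\item The adjoint action yields $\widetilde{\Ko}(V)\cong\Der(\Ko(V))$. Consequently
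\[\Out(\Ko(V))\;\cong\;\widetilde{\Ko}(V)/\Ko(V)\;\cong\;\str(V)/\istr(V).\]
\end{enumerate}
\end{theorem}

The examples in \cite{BC} show that the unit cannot be dispensed with. The proof given there treats each comparison by its own method. The structure algebras are matched by splitting $\Der(V,V)$ under an involution. Kantor's algebra is identified through a result of Krutelevich \cite{Krutelevich} and an isomorphism of Jordan superpairs, and Tits' algebras by checking the brackets under an explicit map. Finally, the derivations of degrees $0$, $\pm1$ and $\pm2$ are computed in turn.

Our purpose is to replace these arguments by a single one. We single out a class of $3$-graded Lie superalgebras with $\fg_{-1}=V$, which we call {\em models} of $V$. We show that a model is determined by the image of $\fg_0$ in $\fgl(V)$, and that this image lies between $\istr(V)$ and $\str(V)$. To recognise a model, one only has to follow one element of $\fg_1$. The five TKK algebras are models, and so is the algebra of derivations of any model. The theorem then amounts to reading off subalgebras of $\fgl(V)$.

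The ideas behind this have a long history. Describing a graded Lie algebra by its action on $\fg_{-1}$, and writing the Jordan product as $[[p,x],y]$, go back to Kantor, see \cite{Kantor, Kac}. The closest earlier result is \cite[Theorem~5.15]{CK}, in which Cantarini and Kac characterise $\Kan(V)$ by a short $\fsl_2$-subalgebra and a minimality condition. The corresponding $\fsl_2$-triple in $\Ko(V)$, which we use, is written down in \cite[Section~2.4]{BC2}. Our Proposition~\ref{PropModel} is a variant of that characterisation which allows $\fg_0$ to exceed $[\fg_1,\fg_{-1}]$. This is what brings the second row of the table, the structure algebras and $\Der(\Ko(V))$ within reach of the same argument.

Another recognition theorem, based on decomposing $\fg$ into simple $\fsl_2$-modules, is due to Tits \cite{Tits}, see \cite[Proposition~4.7]{BC} and \cite{FG} for superalgebras. Benkart \cite{Benkart} used complete reducibility to find the derivations of root graded Lie algebras in characteristic zero. We need no representation theory. For derivations we use only the familiar device of evaluating on a grading element, compare \cite{Farnsteiner}. None of the results just mentioned enters our proof. As in \cite{BC}, we take for granted that the classical constructions do define Lie superalgebras, which the statement of the theorem presupposes.

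Section~\ref{SecPrel} collects the definitions. Models are studied in Section~\ref{SecModel}. Parts (1) and (2) of the theorem are obtained in Section~\ref{SecTKK}, and part (3) in Section~\ref{SecOut}.

\section{Jordan superalgebras and their Lie superalgebras}\label{SecPrel}

We fix a field $\mK$ of characteristic other than $2$ and $3$. The proofs use neither bases of $V$ nor dimensions and divide only by $2$, so they apply verbatim to a commutative ring $\mK$ containing $\frac16$. The parity of $x$ is $|x|$. Formulas which involve parities are stated for homogeneous elements and extended linearly. We keep the conventions of \cite{BC}, and refer to \cite{CK, GN, Kac} for background.

\subsection{Jordan superalgebras}
Throughout, $V$ is a Jordan superalgebra with (even) unit $e$. So $V$ is supercommutative, and the operators $L_x\colon y\mapsto xy$ satisfy
\[(-1)^{|x||z|}[L_x,L_{yz}]+(-1)^{|y||x|}[L_y,L_{zx}]+(-1)^{|z||y|}[L_z,L_{xy}]=0.\]
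Derivations are always meant in the super sense. The operators $[L_x,L_y]$ span the ideal $\Inn(V)$ of $\Der(V)$. We put
\[L_V=\{L_x\mid x\in V\},\qquad D_{x,y}=2L_{xy}+2[L_x,L_y],\qquad \{x,y,z\}=D_{x,y}(z).\]
In particular $D_{x,e}=D_{e,x}=2L_x$.

\subsection{The structure algebras}
Three subalgebras of $\fgl(V)$ are given by
\[\str(V)=L_V+\Der(V),\qquad \istr(V)=L_V+\Inn(V),\qquad \widetilde{\istr}(V)=\langle D_{x,y}\mid x,y\in V\rangle.\]
For $X,Y\in\fgl(V)$ of equal parity, let $R(X,Y)$ be the condition that
\[X\{x,y,z\}=\{Xx,y,z\}+(-1)^{|X||x|}\{x,Yy,z\}+(-1)^{|X|(|x|+|y|)}\{x,y,Xz\}\]
for all $x,y,z\in V$. The subalgebra $\Der(V,V)$ of $\fgl(V)\oplus\fgl(V)$ consists of the pairs $(X^+,X^-)$ for which $R(X^+,X^-)$ and $R(X^-,X^+)$ hold. Its ideal $\Inn(V,V)$ is spanned by the pairs
\[\mD_{x,y}=(D_{x,y},-(-1)^{|x||y|}D_{y,x}).\]
The triple product is built from the product of $V$, so every $D\in\Der(V)$ is a derivation for it. We thus have two evident kinds of elements of $\Der(V,V)$:
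\begin{equation}\label{evident}
(D,D)\qquad\mbox{and}\qquad \tfrac12\mD_{e,x}=(L_x,-L_x).
\end{equation}

The last two structure algebras use the operators $U_{x,z}\colon y\mapsto(-1)^{|y||z|}\{x,y,z\}$ and the condition
\begin{equation}\label{weak}
U_{Xx,z}+(-1)^{|X||x|}U_{x,Xz}=XU_{x,z}+(-1)^{|X|(|x|+|z|)}U_{x,z}Y\qquad\mbox{for all }x,z\in V.
\end{equation}
The algebra $\str_w(V)\subset\fgl(V)\oplus\fgl(V)^{op}$ consists of the pairs $(X,Y)$ for which \eqref{weak} holds both as written and with $X$ and $Y$ interchanged. The algebra $\widetilde{\str}(V)$ consists of the $X\in\fgl(V)$ for which \eqref{weak} holds with $Y=2L_{Xe}-X$.\footnote{The displayed definition of $\widetilde{\str}(V)$ in \cite[Section~3.4]{BC} has $(-1)^{|X||z|}$ for the first sign. This is a misprint, as the proof of \cite[Lemma~3.16]{BC} takes \eqref{weak} as the definition.}

\subsection{The TKK algebras}
Each of the following is a $3$-graded Lie superalgebra $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, in which we identify $\fg_{-1}$ with $V$.

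{\em Kantor.} In $\Kan(V)$, the algebra $\fg_0=\istr(V)$ acts on $\fg_{-1}=V$ in the natural way. For $X\in\fgl(V)$ and a supersymmetric bilinear map $A\colon V\times V\to V$, the formula
\begin{equation}\label{KanBr}
[X,A](x,y)=X(A(x,y))-(-1)^{|X||A|}\big(A(Xx,y)+(-1)^{|x||y|}A(Xy,x)\big)
\end{equation}
defines another such map. The space $\fg_1$ is spanned by the product $P(x,y)=xy$ and the maps $[L_a,P]$. The remaining brackets are \eqref{KanBr} and $[A,x]=A(x,\cdot)$.

{\em Koecher.} With two copies $V^{\pm}$ of $V$ placed in degrees $\pm1$, we have
\[\widetilde{\Ko}(V)=V^-\oplus\Der(V,V)\oplus V^+,\qquad [x^+,y^-]=\mD_{x,y},\qquad [(X^+,X^-),x^{\pm}]=(X^{\pm}x)^{\pm}.\]
It contains the ideal $\Ko(V)=V^-\oplus\Inn(V,V)\oplus V^+$.

{\em Tits.} Let $\cD$ be a subalgebra of $\Der(V)$ containing $\Inn(V)$. Then
\[\Ti(V,\cD,\fsl_2)=\cD\oplus(\fsl_2\otimes V)\]
has $\cD$ as a subalgebra, and
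\[[D,u\otimes x]=u\otimes Dx,\qquad [u\otimes x,v\otimes y]=\tfrac12\tr(\ad_u\ad_v)[L_x,L_y]+[u,v]\otimes xy.\]
Take a basis $E,H,F$ of $\fsl_2$ with $[E,F]=H$, $[H,E]=2E$ and $[H,F]=-2F$. The grading is $\fg_{-1}=F\otimes V$, $\fg_0=\cD\oplus(H\otimes V)$ and $\fg_1=E\otimes V$.

\section{Models and the structure algebra}\label{SecModel}

Here we isolate what the TKK algebras have in common, and prove that it determines them up to a choice in degree zero.

\subsection{Definition}
\begin{definition}
A {\bf model} of $V$ is a $3$-graded Lie superalgebra $\fg$ with $\fg_{-1}=V$, together with an even element $p\in\fg_1$, such that
\begin{itemize}
\item[(M1)] $[[p,x],y]=xy$ for all $x,y\in V$;
\item[(M2)] the element $h:=[p,e]$ acts on $\fg_1$ as $-\id$;
\item[(M3)] no non-zero element of $\fg_0$ commutes with both $\fg_{-1}$ and $\fg_1$.
\end{itemize}
We write $\rho\colon\fg_0\to\fgl(V)$ for the adjoint action on $\fg_{-1}$, and call $\fs(\fg):=\rho(\fg_0)$ the {\bf structure algebra} of the model.
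\end{definition}

By (M1), $h$ acts on $\fg_{-1}$ as the identity. Since $h$ acts by scalars on $\fg_{\pm1}$, the elements of $[h,\fg_0]$ commute with $\fg_{\pm1}$, and hence vanish by (M3). So $h$ is a grading element:
\begin{equation}\label{grading}
[h,u]=-iu\qquad\mbox{for }u\in\fg_i.
\end{equation}

\subsection{Reconstruction}
Everything else will be derived from the next statement.

\begin{proposition}\label{PropModel}
Let $\fg$ be a model of $V$.
\begin{enumerate}
\item The morphism $\rho$ is injective, and $\istr(V)\subset\fs(\fg)\subset\str(V)$.
\item Any model $\fg'$ of $V$ with $\fs(\fg')=\fs(\fg)$ is isomorphic to $\fg$ as a graded Lie superalgebra.
\end{enumerate}
\end{proposition}

We prepare the proof with two identities.

\begin{lemma}\label{LemKey}
In a model, all $A\in\fg_1$ and $X\in\fg_0$ satisfy
\[A=[p,[A,e]]\qquad\mbox{and}\qquad [p,X]=[p,[p,[X,e]]].\]
In particular $\fg_1=[p,\fg_0]=[p,[p,V]]$.
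\end{lemma}
\begin{proof}
We have $[p,A]=0$ for degree reasons. The Jacobi identity and \eqref{grading} therefore give
\begin{align*}
[p,[A,e]]&=[[p,A],e]+[A,h]=A,\\
[p,[X,e]]&=[[p,X],e]+[X,h]=[[p,X],e].
\end{align*}
Now apply $\ad_p$ to the second line, and use the first with $A=[p,X]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropModel}]
(1) By (M1) we have $\rho([p,a])=L_a$. So the subalgebra $\fs(\fg)$ contains $L_V$, and with it $\istr(V)$. For $X\in\fg_0$, set
\[a:=[X,e]\in V\qquad\mbox{and}\qquad N:=X-[p,a]\in\fg_0.\]
Lemma~\ref{LemKey} says that $N$ commutes with $p$. Hence $\ad_N$ is a derivation for the product $[[p,x],y]=xy$, and $\rho(X)=L_a+\rho(N)$ lies in $\str(V)$.

If $\rho(X)=0$, then $a=0$, so $X=N$ commutes with $p$ as well as with $V$. It then commutes with $\fg_1=[p,[p,V]]$, and (M3) gives $X=0$.

(2) We describe $\fg$ in terms of $V$ and $\fs(\fg)$ alone. By part (1), we can identify $\fg_0$ with the subalgebra $\fs(\fg)$ of $\fgl(V)$. By Lemma~\ref{LemKey}, an element $A\in\fg_1$ is determined by $[A,e]$. We can therefore identify $A$ with the element $x\mapsto[A,x]$ of $\Hom(V,\fgl(V))$. The brackets between different components then read
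\[[X,x]=X(x),\qquad [A,x]=A(x),\qquad [X,A](x)=[X,A(x)]-(-1)^{|X||A|}A(X(x)),\]
the third formula being the Jacobi identity. Finally, $p$ is the map $x\mapsto L_x$, so the third formula also determines the subspace $\fg_1=[\fs(\fg),p]$ of $\Hom(V,\fgl(V))$. Thus $\fg$ and $\fg'$ are identified with the same graded space, carrying the same bracket.
\end{proof}

\section{The constructions of Tits, Kantor and Koecher}\label{SecTKK}

We now recognise the TKK algebras as models and deduce the first two parts of Theorem~\ref{Main}.

\subsection{Connection}
\begin{proposition}\label{PropTable}
The following are models of $V$, with the indicated structure algebras.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\fg$ & $\Kan(V)$ & $\Ti(V,\cD,\fsl_2)$ & $\Ko(V)$ & $\widetilde{\Ko}(V)$\\
\hline
$p$ & $P$ & $-\frac12E\otimes e$ & $-\frac12e^+$ & $-\frac12e^+$\\
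\hline
$\fs(\fg)$ & $\istr(V)$ & $L_V+\cD$ & $\widetilde{\istr}(V)=\istr(V)$ & $\str(V)$\\
\hline
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
{\em Kantor.} We have $[P,x]=L_x$, which is (M1). So $h=\id$, and \eqref{KanBr} gives $[h,A]=A-2A=-A$ for supersymmetric $A$, which is (M2). Since $\fg_0$ is the subalgebra $\istr(V)$ of $\fgl(V)$, condition (M3) and the value of $\fs(\fg)$ hold by definition.

{\em Tits.} As $[L_e,L_x]=0$, we have $[p,F\otimes x]=-\frac12H\otimes x$. The element $H$ is orthogonal to $E$ and $F$ for the Killing form. So a general element $D-\frac12H\otimes x$ of $\fg_0$ acts as $D+L_x$ on $F\otimes V$ and as $D-L_x$ on $E\otimes V$. This gives (M1), (M2) and $\fs(\fg)=L_V+\cD$. If both operators vanish, then $D=0$ and $x=L_x(e)=0$, which is (M3).

{\em Koecher.} In both algebras, $[p,x^-]=-\frac12\mD_{e,x}$ acts as $L_x$ on $V^-$ and as $-L_x$ on $V^+$. This gives (M1) and (M2), while (M3) holds by definition. The algebra $\fs(\Ko(V))$ is spanned by the operators $D_{y,x}$, so it equals $\widetilde{\istr}(V)$ and is contained in $\istr(V)$. The algebra $\fs(\widetilde{\Ko}(V))$ contains $\str(V)$ by \eqref{evident}. In both cases Proposition~\ref{PropModel}(1) supplies the opposite inclusion.
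\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(1)]
By Proposition~\ref{PropTable}, the first three algebras are models with structure algebra $\istr(V)$, and the other two are models with structure algebra $\str(V)$. Apply Proposition~\ref{PropModel}(2).
\end{proof}

\subsection{Comparison of the structure algebras}
\begin{proof}[Proof of Theorem~\ref{Main}(2)]
Since $\rho$ is injective, the last two columns of Proposition~\ref{PropTable} show that $(X^+,X^-)\mapsto X^-$ gives isomorphisms
\[\Inn(V,V)\cong\widetilde{\istr}(V)=\istr(V)\qquad\mbox{and}\qquad\Der(V,V)\cong\str(V).\]

It remains to unwind the definitions of $\str_w(V)$ and $\widetilde{\str}(V)$. Evaluating \eqref{weak} on $y$ and multiplying by $(-1)^{|y||z|}$ turns it into
\[\{Xx,y,z\}+(-1)^{|X|(|x|+|y|)}\{x,y,Xz\}=X\{x,y,z\}+(-1)^{|X||x|}\{x,Yy,z\},\]
which is $R(X,-Y)$. Hence $(X,Y)\mapsto(X,-Y)$ is an isomorphism from $\str_w(V)$ to $\Der(V,V)$.

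Likewise, $\widetilde{\str}(V)$ is the subspace of $\fgl(V)$ defined by $R(X,X-2L_{Xe})$. By \eqref{evident}, it contains $L_V$, and also $\Der(V)$ because derivations kill $e$. Conversely, for $X\in\widetilde{\str}(V)$, the element $D=X-L_{Xe}$ of $\widetilde{\str}(V)$ kills $e$ and so satisfies $R(D,D)$. For $y=e$ this is the Leibniz rule for $\{x,e,z\}=2xz$. Thus $D\in\Der(V)$ and $X\in\str(V)$.
\end{proof}

\section{Outer derivations}\label{SecOut}

The last part of Theorem~\ref{Main} follows because the class of models is closed under taking derivations. We write $\Der(\fg)_0$ for the derivations of $\fg$ which preserve the $3$-grading, and $\Out(\fg)=\Der(\fg)/\ad(\fg)$.

\begin{proposition}\label{PropDer}
Let $\fg$ be a model of $V$. Then $\ad$ is injective on $\fg_{\pm1}$, and
\[\Der(\fg)=\ad(\fg_{-1})\oplus\Der(\fg)_0\oplus\ad(\fg_1).\]
With this grading and the element $\ad_p$, the algebra $\Der(\fg)$ is again a model of $V$.
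\end{proposition}
\begin{proof}
By \eqref{grading} we have $\ad_u(h)=iu$ for $u\in\fg_i$, which proves injectivity. It also shows that, after subtracting an element of $\ad(\fg_{-1})+\ad(\fg_1)$, any derivation $\delta$ satisfies $\delta(h)\in\fg_0$. Applying such a $\delta$ to \eqref{grading} gives
\[(\ad_h+i)\,\delta(u)=-[\delta(h),u]\;\in\;\fg_i\qquad\mbox{for }u\in\fg_i.\]
On $\fg_j$ with $j\neq i$, the operator $\ad_h+i$ is the invertible scalar $i-j$. Hence $\delta(u)\in\fg_i$, that is, $\delta\in\Der(\fg)_0$. The sum is direct, and is a $3$-grading, because its summands shift degrees by $-1$, $0$ and $1$.

Conditions (M1) and (M2) pass from $\fg$ to $\Der(\fg)$ since $\ad$ is a morphism. For (M3), let $\delta\in\Der(\fg)_0$ commute with $\ad(\fg_{\pm1})$. As $[\delta,\ad_u]=\ad_{\delta(u)}$, it kills $\fg_{\pm1}$. For $X\in\fg_0$ and $u\in\fg_{\pm1}$ we then have $[\delta(X),u]=\delta([X,u])=0$. So $\delta(X)=0$ by (M3) for $\fg$, and $\delta=0$.
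\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(3)]
The action of $\widetilde{\Ko}(V)$ on its ideal $\Ko(V)$ is a graded morphism $\phi\colon\widetilde{\Ko}(V)\to\Der(\Ko(V))$. It is bijective in degrees $\pm1$ by Proposition~\ref{PropDer}. In degree zero, Propositions~\ref{PropDer} and~\ref{PropModel}(1) provide maps
\[\Der(V,V)\xrightarrow{\ \phi\ }\Der(\Ko(V))_0\xrightarrow{\ \rho\ }\str(V)\]
with $\rho$ injective. Their composition is the bijection $(X^+,X^-)\mapsto X^-$ of part (2), so $\phi$ is bijective in degree zero too. As $\phi$ maps $\Ko(V)$ onto the inner derivations, we conclude that
\[\Out(\Ko(V))\cong\widetilde{\Ko}(V)/\Ko(V)\cong\Der(V,V)/\Inn(V,V)\cong\str(V)/\istr(V).\qedhere\]
\end{proof}

\begin{remark}
The argument also accounts for everything between the two versions. By Proposition~\ref{PropModel}(1), any model $\fg$ has $\fs(\fg)=L_V+\cD$ with $\cD=\fs(\fg)\cap\Der(V)\supset\Inn(V)$. Propositions~\ref{PropModel}(2) and~\ref{PropTable} then give $\fg\cong\Ti(V,\cD,\fsl_2)$. The two rows of the table in the introduction are the smallest and the largest model of $V$.
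\end{remark}

\begin{thebibliography}{BC2}

\bibitem[BC1]{BC} S.~Barbier, K.~Coulembier.
On structure and TKK algebras for Jordan superalgebras.
Comm. Algebra 46 (2018), 684--704. Numbering as in arXiv:1609.00271.

\bibitem[BC2]{BC2} S.~Barbier, K.~Coulembier.
Polynomial realisations of Lie (super)algebras and Bessel operators.
arXiv:1512.01387.

\bibitem[Be]{Benkart} G.~Benkart.
Derivations and invariant forms of Lie algebras graded by finite root systems.
Canad. J. Math. 50 (1998), 225--241.

\bibitem[CK]{CK} N.~Cantarini, V.~G.~Kac.
Classification of linearly compact simple Jordan and generalized Poisson superalgebras.
J. Algebra 313 (2007), 100--124.

\bibitem[FG]{FG} M.~Farinati, G.~Gutierrez.
The Tits construction for short $\mathfrak{sl}_2$-super-structures.
arXiv:2411.17031.

\bibitem[Fa]{Farnsteiner} R.~Farnsteiner.
Derivations and central extensions of finitely generated graded Lie algebras.
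J. Algebra 118 (1988), 33--45.

\bibitem[GN]{GN} E.~Garc\'ia, E.~Neher.
Tits--Kantor--Koecher superalgebras of Jordan superpairs covered by grids.
Comm. Algebra 31 (2003), 3335--3375.

\bibitem[Kac]{Kac} V.~G.~Kac.
Classification of simple $\mathbb{Z}$-graded Lie superalgebras and simple Jordan superalgebras.
Comm. Algebra 5 (1977), 1375--1400.

\bibitem[Kan]{Kantor} I.~L.~Kantor.
Classification of irreducible transitive differential groups.
Dokl. Akad. Nauk SSSR 158 (1964), 1271--1274.

\bibitem[Ko]{Koecher} M.~Koecher.
Imbedding of Jordan algebras into Lie algebras I.
Amer. J. Math. 89 (1967), 787--816.

\bibitem[Kr]{Krutelevich} S.~V.~Krutelevich.
Simple Jordan superpairs.
Comm. Algebra 25 (1997), 2635--2657.

\bibitem[Ti]{Tits} J.~Tits.
Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan.
Indag. Math. 24 (1962), 530--535.

\end{thebibliography}

\end{document}
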